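\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trd}{trd}
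\DeclareMathOperator{\nrd}{nrd}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The support problem on modular and Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the $j$-line, or the Shimura curve of a maximal order in an
indefinite quaternion algebra over $\QQ$. We show that a point of $X$ over a
global field (non-constant, in positive characteristic) is determined, up to
Atkin-Lehner involutions and Frobenius twists, by the CM divisors of large
discriminant which pass through its reductions. For the $j$-line this settles
the case of the modular support problem left open by Campagna and Dill. As an
application, we prove the linear bound conjectured by Chevyrev and Galbraith for
the discriminants needed to recognize a supersingular elliptic curve, and we find
that the best asymptotic constant is $8/23$.
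\end{abstract}

\section{Introduction}

\subsection{Basic notation}

Fix an indefinite quaternion algebra $B$ over $\QQ$ of discriminant
$\delta\geq1$, and a maximal order $\OO_B\subset B$. A {\em QM surface} is an
abelian surface $A$ with an action of $\OO_B$. All homomorphisms of QM surfaces
are $\OO_B$-linear, and $\delta$ is invertible in all our fields. We write $X$
for the coarse moduli scheme of QM surfaces, which is a curve over
$\ZZ[1/\delta]$; see \cite{Buzzard} and \cite[Chap.~3]{KRY}. If $\delta=1$, then
QM surfaces are the squares of elliptic curves, and $X$ is the $j$-line.

For $m\mid\delta$, let $\fm_m\subset\OO_B$ be the two-sided ideal of reduced norm
$m$. The maps $A\mapsto A/A[\fm_m]$ form the {\em Atkin-Lehner group} $W$, a
finite group of automorphisms of $X$ over $\ZZ[1/\delta]$. It is trivial if
$\delta=1$. For a geometric point $x$ of characteristic $p>0$ and $r\in\ZZ$, we
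write $x^{(p^r)}$ for the $r$th Frobenius twist of $x$.

Let $\End(x)$ be the endomorphism ring of the QM surface which represents $x$
over an algebraically closed field. An embedding of a quadratic order $R$ into
$\End(x)$ is {\em optimal} if $\End(x)/R$ is torsion-free. We put
\[
\DD(x)=\{D>0 \;|\; \text{the order of discriminant $-D$ embeds optimally in
$\End(x)$}\}.
\]
This set records the CM divisors through $x$. Indeed, suppose that $\delta=1$,
and let $H_{-D}\in\ZZ[T]$ be the Hilbert class polynomial of discriminant $-D$.
By Deuring's reduction and lifting theorems \cite[Chap.~13]{Lang}, for
$j\in\Fbar$ we have
\begin{equation}\label{Deuring}
D\in\DD(j)\iff H_{-D}(j)=0\text{ and $p$ does not divide the conductor of $-D$.}
\end{equation}

If $k$ is a global field and $x\in X(k)$, then $x_v$ denotes the reduction of $x$
at a finite place $v$. It is defined for all but finitely many $v$.

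\subsection{Main results}

The support problem of Erd\H{o}s, solved by Corrales-Rodrig\'a\~nez and Schoof
\cite{CRS}, asks how $a$ and $b$ are related if, for all $n$, every prime
dividing $a^n-1$ divides $b^n-1$. Replacing roots of unity by CM points leads to
a question about $X$, which has the following answer.

\begin{theorem}\label{Main}
Let $k$ be a global field of characteristic $p\geq0$, and let $x,x'\in X(k)$. If
$p>0$, assume that $x$ is not algebraic over $\FF_p$. Then the following are
equivalent.
\begin{itemize}
\item[(i)] There is a constant $D_0$ such that, for all but finitely many places
$v$, every $D\in\DD(x_v)$ with $D>D_0$ lies in $\DD(x'_v)$.
\item[(ii)] Either $p=0$ and $x'\in Wx$, or $p>0$ and $x'\in Wx^{(p^r)}$ for
some $r\in\ZZ$.
\end{itemize}
\end{theorem}

In view of (\ref{Deuring}), the case $\delta=1$ gives

\begin{corollary}\label{Support}
Let $k$ be a global field of characteristic $p\geq0$, let $S$ be a finite set of
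places, and let $a,b\in k$, with $a$ non-constant if $p>0$. Suppose that for all
but finitely many $D$, and all finite places $v\notin S$,
\[
v\big(H_{-D}(a)\big)>0\;\Longrightarrow\;v\big(H_{-D}(b)\big)>0.
\]
If $p=0$, then $b=a$. If $p>0$, then $b=a^{p^r}$ for some $r\in\ZZ$.
\end{corollary}

This is the {\em modular support problem} of Campagna and Dill \cite{CD}. They
solved it over function fields of characteristic zero. Over number fields they
proved that either $a=b$, or $a$ and $b$ are singular moduli of the same
discriminant \cite[Thm.~1.7]{CD}, and they left open whether distinct singular
moduli can occur. They also proposed the problem for other Shimura varieties. The
hypothesis cannot be weakened to infinitely many $D$: as they show, the two roots
of $H_{-15}$ satisfy it whenever $-D\equiv1\bmod 8$.

Conjugate singular moduli have the same endomorphism ring at every place of
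ordinary reduction, so only supersingular places can tell them apart. We will do
this by means of the next theorem, which concerns a single prime.

\begin{theorem}\label{Local}
For every $D_0$ there is a computable constant $C=C(\delta,D_0)$ with the
following property. Let $p>C$ be prime and let $x,x'\in X(\Fbar)$, with $x$
supersingular. If every $D\in\DD(x)$ with $D_0<D\leq Cp$ lies in $\DD(x')$, then
$x'\in Wx\cup Wx^{(p)}$.
\end{theorem}

The closest earlier results, all for $\delta=1$, are due to Chevyrev and
Galbraith \cite{CG}, Fung and Kane \cite{FK}, and Goren and Love \cite{GL}. We
discuss them in Section~\ref{Application}. There we show that three class
polynomials cut out any supersingular $j$-invariant together with its conjugate,
and we prove a sharp form of the bound conjectured in \cite{CG}.

For points without complex multiplication we follow the outline of \cite{CD}:
first find an isogeny, then determine its degree. These two steps rest there on
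theorems of Khare and Larsen \cite{KL} and of Zarhin \cite{Zarhin}. We give
direct versions which cover every $\delta$ and every characteristic. The first
uses Goursat's lemma, as Serre does in \cite[\S6]{Serre}. At CM points we use the
\v{C}ebotarev theorem to choose a Frobenius element which acts like a known
correspondence, a device also used by Edixhoven \cite{Edixhoven} and Breuer
\cite{Breuer}.

\section{Some preliminaries}

\subsection{Endomorphism rings}

We will use the following standard facts. For $\delta=1$ they are in \cite{Lang}.
For $\delta>1$, see \cite{Shimura} and \cite[\S5]{GR} for (1), and
\cite[Chap.~3]{KRY} and \cite{Milne} for (2) and (3).

\begin{proposition}\label{Facts}
Let $x$ be a geometric point of $X$, represented by $A$.
\begin{enumerate}
\item In characteristic $0$, the ring $\End(x)$ is $\ZZ$ or an order $R$ in an
imaginary quadratic field $K$. The points with $\End(x)\cong R$ are algebraic,
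and form one orbit under $\Gal(\Qbar/K)\times W$.
\item In characteristic $p$, we have $\End(x)=\ZZ$ unless $x\in X(\Fbar)$. If
$x\in X(\Fbar)$, then the abelian surface $A$ is isogenous to the square of an
elliptic curve. If this curve is ordinary, then $\End(x)$ is an order in an
imaginary quadratic field in which $p$ splits. If it is supersingular, then
$\End(x)$ is a maximal order in the definite quaternion algebra of discriminant
$\delta p$. Any two supersingular QM surfaces over $\Fbar$ are isogenous.
\item For each $D>0$, the points $x$ for which $-D$ is a square in $\End(x)$ form
a closed subset of $X$.
\end{enumerate}
\end{proposition}

The isomorphism class of $\End(x)$ is unchanged by Frobenius twists. It is also
unchanged by $W$, since every endomorphism preserves $A[\fm_m]$ and the elements
of $W$ are involutions. This proves (ii)$\Rightarrow$(i) in Theorem~\ref{Main}.

\subsection{Tate modules and isogenies}

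Call a prime $\ell$ {\em good} if it does not divide $\delta$ and differs from
the characteristic. Then $\OO_B\otimes\ZZ_\ell\cong M_2(\ZZ_\ell)$, so the Tate
module of $A$ is a sum of two copies of a free $\ZZ_\ell$-module $T_\ell(x)$ of
rank $2$. Put $V_\ell(x)=T_\ell(x)\otimes\QQ_\ell$. An endomorphism which kills
$A[\ell]$ is divisible by $\ell$, and hence
\begin{equation}\label{Saturated}
\End(x)\otimes\ZZ_\ell=\{\alpha\in\End(x)\otimes\QQ_\ell \;|\;
\alpha T_\ell(x)\subset T_\ell(x)\}.
\end{equation}

\begin{lemma}\label{Isogeny}
Let $\varphi:A\to A'$ be an isogeny of QM surfaces over an algebraically closed
field of characteristic $p\geq0$, with moduli points $x$ and $x'$. Suppose that
$\varphi T_\ell(x)$ is homothetic to $T_\ell(x')$ for every good $\ell$. Then
$x'\in Wx$ if $p=0$, and $x'\in Wx^{(p^r)}$ for some $r\in\ZZ$ if $p>0$.
\end{lemma}

\begin{proof}
We divide by the primary parts of $\ker\varphi$ one at a time. For good $\ell$
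the $\ell$-part is $A[\ell^e]$ for some $e$, and dividing by it does not change
the moduli point. For $\ell\mid\delta$ the Tate module of $A$ is free of rank one
over $\OO_B\otimes\ZZ_\ell$, whose non-zero left ideals are the powers of
$\fm_\ell$. So the $\ell$-part is $A[\fm_\ell^e]$. As
$\fm_\ell^2=\ell\OO_B$, dividing by it moves the point within its $W$-orbit.

If $p>0$, then $A[p^\infty]=G\times G$ with $G$ of dimension $1$ and height $2$,
and the $p$-part is $N\times N$ with $N\subset G$. By induction we may assume that
$N$ has order $p$. If $N$ is connected, it is the kernel of Frobenius, and the
quotient is $A^{(p)}$. If $N$ is \'etale, then $G[p]/N$ is the kernel of
Frobenius on $G/N$, and the quotient is $A^{(1/p)}$.
\end{proof}

We deduce a well-known statement, which for $\delta=1$ is due to Deuring.

\begin{corollary}\label{Type}
If $x,x'\in X(\Fbar)$ are supersingular and $\End(x)\cong\End(x')$, then
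$x'\in Wx\cup Wx^{(p)}$.
\end{corollary}

\begin{proof}
An isogeny $\varphi:A\to A'$ identifies the two endomorphism algebras. By the
Skolem-Noether theorem we may compose $\varphi$ with a non-zero endomorphism of
$A$ so that it identifies the two orders. For good $\ell$, the lattices
$\varphi T_\ell(x)$ and $T_\ell(x')$ then have the same endomorphism ring by
(\ref{Saturated}), so they are homothetic. Now apply Lemma~\ref{Isogeny}, and
note that $x^{(p^2)}=x$ because $A[p]$ is the kernel of the square of Frobenius.
\end{proof}

Next, let $A$ and $A'$ be QM surfaces over a global field $k$, and let $\ell$ be
good. By the theorems of Faltings \cite{Faltings} and of Zarhin and Mori
\cite[Chap.~XII]{MB}, the action of $\Gamma_k=\Gal(k^{\mathrm{sep}}/k)$ on
$V_\ell(x)$ is semisimple, and
\begin{equation}\label{Tate}
\Hom_k(A,A')\otimes\QQ_\ell\cong\Hom_{\Gamma_k}\big(V_\ell(x),V_\ell(x')\big).
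\end{equation}
A non-zero homomorphism of QM surfaces is an isogeny, since $\OO_B$ cannot act on
an elliptic curve.

\begin{lemma}\label{Open}
If $\End(x)=\ZZ$, then the image of $\Gamma_k$ in $\GL(T_\ell(x))$ contains an
open subgroup of $\SL(T_\ell(x))$.
\end{lemma}

\begin{proof}
Apply the results just quoted to all finite extensions of $k$. They show that the
Lie algebra of the image acts semisimply on $V_\ell(x)$ with scalar commutant,
hence absolutely irreducibly. It is therefore not solvable, and so it contains
$\fsl$.
\end{proof}

\subsection{Gross lattices}

Let $\BB$ be a definite quaternion algebra over $\QQ$ of discriminant $n$. Equip
it with the quadratic form $Q=\nrd$ and the inner product
$\ip yz=\frac12\trd(y\bar z)$. The determinant of a lattice means the determinant
of a Gram matrix. A maximal order $\OO\subset\BB$ has determinant $n^2/16$. Its
{\em Gross lattice} \cite[\S12]{Gross} is
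\[
\Lambda=\{2a-\trd(a) \;|\; a\in\OO\}\cong\OO/\ZZ,\qquad\det\Lambda=4n^2.
\]
If $y=2a-\trd(a)$, we call $a$ a {\em lift} of $y$. For $y\neq0$ the order
$\ZZ[a]$ has discriminant $-Q(y)$, and it is optimally embedded exactly when $y$
is primitive. Thus, if $\OO=\End(x)$, then $\DD(x)$ is the set of norms of
primitive vectors of $\Lambda$.

The lifts of $y$ are the elements $(y+s)/2$ with $s\in\ZZ$ and
$s\equiv Q(y)\bmod2$. They depend only on $y$, and so $\Lambda$ determines $\OO$.
If $a$ and $b$ lift $y$ and $z$, then $\ip yz=\trd(a)\trd(b)-2\trd(ab)$, whence
\begin{equation}\label{Parity}
\ip yz\in\ZZ,\qquad\ip yz\equiv Q(y)Q(z)\bmod2.
\end{equation}
We put
\[
t(y,z)=\frac{Q(y)Q(z)-\ip yz^2}{4n}.
\]
The following computation is classical; it underlies Kaneko's inequality
\cite{Kaneko}.

\begin{lemma}\label{Pair}
Let $y,z\in\Lambda$ be linearly independent, with lifts $a,b$, and let
$c=ab-ba$. Then $t(y,z)$ is the index of $\ZZ+\ZZ a+\ZZ b+\ZZ ab$ in $\OO$.
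Moreover, $\nrd(c)=n\,t(y,z)$, $cac^{-1}=\bar a$ and $cbc^{-1}=\bar b$.
\end{lemma}

\begin{proof}
Write $t=t(y,z)$. We have $yz=-\ip yz+y\times z$, where the cross product
$y\times z$ is orthogonal to $1,y,z$ and has norm $4nt$. So
$c=\frac12\,y\times z$ has norm $nt$ and anticommutes with $y$ and $z$. The Gram
determinant of $1,a,b,ab$ equals that of $1,y/2,z/2,(y\times z)/4$, which is
$(4nt/16)^2=t^2\det\OO$.
\end{proof}

\begin{lemma}\label{Form}
Let $\xi\in\Lambda$ be primitive, of norm $d$. Then $y\mapsto t(\xi,y)$ is a
primitive, positive definite, integral binary quadratic form on
$\Lambda/\ZZ\xi$, of discriminant $-d$.
\end{lemma}

\begin{proof}
The form is integral by Lemma~\ref{Pair}. It is $d/4n$ times the norm on the
projection of $\Lambda$ orthogonal to $\xi$, and this projection has determinant
$4n^2/d$. So the form has determinant $d/4$, that is, discriminant $-d$.

Let $a$ lift $\xi$, and let $\ell$ be a prime. If $\ell\mid n$, then
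$\OO\otimes\ZZ_\ell$ contains all integral elements of $\BB\otimes\QQ_\ell$. The
optimally embedded order $\ZZ[a]$ is then maximal at $\ell$, so $\ell$ does not
divide any form of discriminant $-d$. If $\ell\nmid n$, then
$a\in\OO\otimes\ZZ_\ell\cong M_2(\ZZ_\ell)$ is not scalar modulo $\ell$, so in a
suitable basis its lower left entry is $1$. For
$b=\big(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\big)$ we get
$\det(ab-ba)=-1$, so the form represents a unit over $\ZZ_\ell$.
\end{proof}

Two independent pure quaternions generate $\BB$, subject to relations which
depend only on their Gram matrix. So if $(y,z)$ and $(y',z')$ are two such pairs
with the same Gram matrix, then some automorphism of $\BB$ sends $y'$ to $y$ and
$z'$ to $z$. From now on, $\OO'\subset\BB$ denotes a second maximal order, with
Gross lattice $\Lambda'$.

\begin{lemma}\label{Binary}
Suppose that $y,z\in\Lambda$ and $y',z'\in\Lambda'$ have the same Gram matrix,
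and that $m=t(y,z)$ is either $1$ or a prime not dividing $n$. Then
$\OO\cong\OO'$.
\end{lemma}

\begin{proof}
We may assume that $y'=y$ and $z'=z$. In the notation of Lemma~\ref{Pair}, the
three maximal orders $\OO$, $\OO'$ and $c\OO c^{-1}$ all contain $a$ and $b$. So
each contains $\ZZ+\ZZ a+\ZZ b+\ZZ ab$ with index $m$. If $m=1$, they coincide.

Otherwise they agree away from $m$, and define three vertices of the Bruhat-Tits
tree of $\GL_2(\QQ_m)$. Maximal orders at distance $e$ meet in a subring of index
$m^e$, so these vertices are pairwise at distance at most $1$. The vertices of
$\OO$ and $c\OO c^{-1}$ are distinct, as $\nrd(c)=nm$ has odd valuation at $m$. A
tree has no triangles, so $\OO'$ is $\OO$ or $c\OO c^{-1}$.
\end{proof}

Finally, we fix a Minkowski-reduced basis $y_1,y_2,y_3$ of $\Lambda$ and put
$D_i=Q(y_i)$. Then $D_1\leq D_2\leq D_3$ are the successive minima of $Q$ on
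$\Lambda$, and \cite[Chap.~II]{Cassels}
\begin{equation}\label{Reduced}
|\ip{y_i}{y_j}|\leq D_i/2\quad(i<j),\qquad 4n^2\leq D_1D_2D_3\leq8n^2.
\end{equation}
Since $D_1D_2\geq4n$ by Lemma~\ref{Pair}, it follows that
\begin{equation}\label{D3}
(4n^2)^{1/3}\leq D_3\leq2n.
\end{equation}

\section{Supersingular points}

In this section $p\nmid\delta$ is an odd prime and $n=\delta p$. We will show
that if $\Lambda'$ contains vectors of the same norms as a few vectors of
$\Lambda$, then $\OO'\cong\OO$.

\subsection{Partners}

As $\BB$ ramifies at $p$, the quotient of $\OO$ by its two-sided prime above $p$
is the field $\FF_{p^2}$. Fix surjective ring homomorphisms
$\lambda:\OO\to\FF_{p^2}$ and $\lambda':\OO'\to\FF_{p^2}$. We call
$y'\in\Lambda'$ a {\em partner} of $y\in\Lambda$ if $Q(y')=Q(y)$ and
$\lambda'(y')=\lambda(y)$.

\begin{lemma}\label{Partner}
If $\Lambda'$ contains a vector of norm $Q(y)$, then $y$ has a partner. If $y'$
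and $z'$ are partners of $y$ and $z$, then
\[
\ip{y'}{z'}\equiv\ip yz\bmod 2p.
\]
\end{lemma}

\begin{proof}
Applying $\lambda$ to $yz+zy=-2\ip yz$ gives $\lambda(y)\lambda(z)=-\ip yz$ in
$\FF_{p^2}$, and likewise for $\lambda'$. In particular, $Q(y')=Q(y)$ implies
$\lambda'(y')=\pm\lambda(y)$, so one of $\pm y'$ is a partner of $y$. The same
identity gives the congruence modulo $p$, and (\ref{Parity}) gives it modulo $2$.
\end{proof}

\subsection{Lattices without a short vector}

\begin{proposition}\label{Three}
Suppose that $D_1>9\delta^2/2$.
\begin{enumerate}
\item If $y'_i$ and $y'_j$ are partners of $y_i$ and $y_j$, with $i<j$, then
$\ip{y'_i}{y'_j}=\ip{y_i}{y_j}$.
\item If $\Lambda'$ contains vectors of norms $D_1$, $D_2$ and $D_3$, then
$\OO'\cong\OO$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{Reduced}) and the Cauchy-Schwarz inequality,
\[
\big|\ip{y'_i}{y'_j}-\ip{y_i}{y_j}\big|\leq\sqrt{D_iD_j}+\frac{D_i}2
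\leq\frac32\sqrt{D_2D_3}\leq\delta p\sqrt{18/D_1}<2p.
\]
So (1) follows from Lemma~\ref{Partner}.

For (2), choose partners $y'_1,y'_2,y'_3$. By (1) they have the same Gram matrix
as $y_1,y_2,y_3$. As $\det\Lambda'=\det\Lambda$, they form a basis of $\Lambda'$.
Thus an isometry of the space of pure quaternions carries $\Lambda'$ to
$\Lambda$. After multiplying by $-1$ if necessary, it has determinant $1$, and it
is then induced by an inner automorphism of $\BB$. This automorphism carries
$\OO'$ to $\OO$.
\end{proof}

\subsection{Lattices with a short vector}

If $D_1$ is small, the estimate above may fail, and the hypothesis of
Theorem~\ref{Local} may say nothing about $D_1$. We recover the short vector from
differences of long ones.

\begin{proposition}\label{Short}
For every $d\geq1$ there is a computable constant $C_1=C_1(\delta,d)$ with the
following property. Suppose that $p>C_1$ and $D_1=d$, and that every primitive
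vector $y\neq\pm y_1$ of $\Lambda$ with $Q(y)\leq C_1p$ has a partner. Then
$\OO'\cong\OO$.
\end{proposition}

\begin{proof}
Write $\xi=y_1$. We will use finitely many primitive vectors $y\neq\pm\xi$, which
we call {\em test vectors}. Their coordinates in the basis $y_1,y_2,y_3$ will be
bounded, effectively, in terms of $\delta$ and $d$. By (\ref{D3}) they therefore
satisfy $Q(y)\leq C_2p$ for some $C_2=C_2(\delta,d)$. We take $C_1\geq C_2$, so
that each test vector $y$ has a partner $y'$. We also take $C_1$ large enough for
the inequalities below which require $p$ to be large.

\paragraph{Step 1.} We construct a vector of norm $d$ in $\Lambda'\otimes\QQ$.
Choose $M=M(\delta)$ such that, among any $M+1$ points of a closed ball of radius
$\sqrt{3\delta}$ in $\RR^3$, two are at distance less than $1$. Take as test
vectors
\[
z_i=y_2+i\xi,\qquad0\leq i\leq M.
\]
For large $p$ we have $Q(z_i)\leq(\sqrt{2\delta p}+M\sqrt d)^2\leq3\delta p$.
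Their partners have the same norms, so $Q(z'_i-z'_j)<p$ for some $i>j$. Put
$r=i-j$. By Lemma~\ref{Partner},
\[
Q(z'_i-z'_j)\equiv Q(z_i-z_j)=r^2d\bmod p.
\]
For large $p$ both sides lie in $[0,p)$, so they are equal. Hence
$\eta=(z'_i-z'_j)/r$ has norm $d$, and $r\eta\in\Lambda'$.

Now let $y$ be any test vector. Lemma~\ref{Partner} gives
$\ip{r\eta}{y'}\equiv\ip{r\xi}{y}\bmod p$. Both sides have absolute value at most
$M\sqrt{dC_2p}$, which is less than $p/2$ for large $p$. So they are equal, and
\begin{equation}\label{SameGram}
\text{$(\eta,y')$ and $(\xi,y)$ have the same Gram matrix.}
\end{equation}

\paragraph{Step 2.} We show that $\eta\in\Lambda'$. It suffices to prove that
$\eta\in\Lambda'\otimes\ZZ_\ell$ for each prime $\ell\mid r$. Note that
$\ell\leq M<p$.

If $\ell\mid\delta$, let $y=y_2$. Otherwise $\OO/\ell\OO\cong M_2(\FF_\ell)$
contains an element with irreducible characteristic polynomial. This property
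depends only on the image of the element in $\Lambda/\ell\Lambda$, which is
non-zero. Every non-zero class in $(\ZZ/\ell\ZZ)^3$ contains infinitely many
primitive vectors of $\ZZ^3$, and there are finitely many classes. So we may
choose a test vector $y$, with coordinates bounded in terms of $\ell$, whose
lifts have irreducible characteristic polynomial modulo $\ell$.

In both cases a lift $b$ of $y$ lies in only one maximal order of
$\BB\otimes\QQ_\ell$. For $\ell\mid\delta$ there is only one maximal order. For
$\ell\nmid\delta$, the ring $\ZZ_\ell[b]$ is the ring of integers of the
unramified quadratic extension of $\QQ_\ell$, so all $b$-stable lattices in
$\QQ_\ell^2$ are homothetic.

By (\ref{SameGram}) there is an automorphism $\theta$ of $\BB$ with
$\theta(\eta)=\xi$ and $\theta(y')=y$. Both $\OO$ and $\theta(\OO')$ contain $b$,
so they agree at $\ell$. Thus $\xi\in\theta(\Lambda')\otimes\ZZ_\ell$, which means
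that $\eta\in\Lambda'\otimes\ZZ_\ell$.

\paragraph{Step 3.} The binary form $(u,w)\mapsto t(\xi,uy_2+wy_3)$ is primitive
and positive definite, by Lemma~\ref{Form}. Its diagonal coefficients are at most
$dD_3/4n\leq d/2$, so it belongs to a finite list which depends only on $d$. Each
primitive positive definite binary form represents infinitely many primes
\cite[Thm.~9.12]{Cox}. For each form on the list, fix a representation of a prime
not dividing $\delta$. This gives a test vector $y=uy_2+wy_3$ for which
$t(\xi,y)$ is a prime not dividing $\delta$, and smaller than $p$ when $p$ is
large. By (\ref{SameGram}) and Step~2, Lemma~\ref{Binary} applies to $(\xi,y)$
and $(\eta,y')$. Hence $\OO'\cong\OO$.
\end{proof}

\subsection{Proof of Theorem \ref{Local}}

Let $\OO=\End(x)$, and take $C\geq2\delta$. By (\ref{D3}) we have
$D_0<D_3\leq Cp$ when $p$ is large, so $D_3\in\DD(x')$. The field
$\QQ(\sqrt{-D_3})$ embeds in $\BB$, so $p$ does not split in it. By
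Proposition~\ref{Facts}(2), the point $x'$ is supersingular, and we may regard
$\OO'=\End(x')$ as a maximal order of $\BB$.

Put $d_0=\max(D_0,5\delta^2)$. If $D_1>d_0$, then $D_1,D_2,D_3\in\DD(x')$, and
Proposition~\ref{Three} gives $\OO'\cong\OO$. If $D_1\leq d_0$, then by
Lemma~\ref{Pair} every $y\in\Lambda$ outside $\ZZ y_1$ satisfies
$Q(y)\geq4n/d_0$, which exceeds $D_0$ for large $p$. So Proposition~\ref{Short}
gives $\OO'\cong\OO$, provided that $C\geq C_1(\delta,d)$ for all $d\leq d_0$. In
both cases we conclude by Corollary~\ref{Type}.\qed

\section{Frobenius elements and CM points}

It remains to prove (i)$\Rightarrow$(ii) in Theorem~\ref{Main}, so we assume (i)
throughout this section. Neither condition changes when $k$ is replaced by a
finite extension. We may thus assume that $x$ and $x'$ are represented by QM
surfaces $A$ and $A'$ over $k$.

\subsection{Points without complex multiplication}

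Assume in this subsection that $\End(x)=\ZZ$. Let $\Sigma$ be the set of places
$v$ at which $A$ and $A'$ have good ordinary reduction and
$\End(x_v)\cong\End(x'_v)$. For a good prime $\ell$, let $G_\ell$ be the image of
$\Gamma_k$ in $\GL(T_\ell(x))\times\GL(T_\ell(x'))$.

\begin{lemma}\label{Dense}
The Frobenius elements at the places $v\in\Sigma$ with $v\nmid\ell$ are dense in
$G_\ell$.
\end{lemma}

\begin{proof}
Suppose that $A$ has good supersingular reduction at $v$, with Frobenius
endomorphism $\pi\in\End(x_v)$. The field $\QQ(\pi)$ has only one prime above the
residue characteristic. So $\pi/\bar\pi$ is a unit of $\QQ$ or of an imaginary
quadratic field, and $\pi^{12}=\bar\pi^{12}$. The Frobenius elements at $v$
therefore lie in the closed set
\[
Z=\{(g,g')\in G_\ell \;|\; \tr(g^{12})^2=4\det(g^{12})\}.
\]
The equation does not hold identically on any coset of $\SL_2$, so $Z$ is nowhere
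dense by Lemma~\ref{Open}. By the \v{C}ebotarev theorem, the Frobenius elements at
the places where $x_v$ is ordinary are dense in $G_\ell$, and they remain dense
after finitely many places are removed.

By Proposition~\ref{Facts}(3), and since $\End(x)=\ZZ$, there are only finitely
many $v$ for which $\DD(x_v)$ contains some $D\leq D_0$. So for all but finitely
many ordinary $v$, condition (i) says that $\End(x_v)$ embeds optimally in
$\End(x'_v)$. The residue characteristic splits in $\End(x_v)\otimes\QQ$, so
$x'_v$ cannot be supersingular. An optimal embedding between quadratic orders is
an isomorphism, and hence $v\in\Sigma$.
\end{proof}

\begin{proposition}\label{Isogenous}
The QM surfaces $A$ and $A'$ are isogenous over a finite extension of $k$.
\end{proposition}

\begin{proof}
Let $v\in\Sigma$ have residue field of order $q^f$, with $q$ prime, and identify
$\End(x_v)$ with $\End(x'_v)$. As the reductions are ordinary, each of the two
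Frobenius endomorphisms $\pi,\pi'$ generates the $f$th power of a prime above $q$
in the quadratic field. So $\pi'$ is a unit times $\pi$ or $\bar\pi$, and
$\pi^{12}$ and $\pi'^{12}$ have the same trace. By Lemma~\ref{Dense},
\[
\tr(g^{12})=\tr(g'^{12})\qquad\text{for all $(g,g')\in G_\ell$.}
\]
Let $\fg$ be the Lie algebra of $G_\ell$. We apply this identity along
one-parameter subgroups, expand to second order and polarize. This gives
\begin{equation}\label{Traces}
\tr Y=\tr Y',\qquad\tr(Y_1Y_2)=\tr(Y'_1Y'_2)
\end{equation}
for all $(Y,Y')$, $(Y_1,Y'_1)$, $(Y_2,Y'_2)$ in $\fg$.

Let $\fh\subset\fsl\times\fsl$ be the Lie algebra of traceless parts of elements
of $\fg$. It also satisfies (\ref{Traces}). Its first projection is surjective by
Lemma~\ref{Open}. If $(Y_1,0)\in\fh$, then $\tr(Y_1Y_2)=0$ for all $Y_2\in\fsl$,
so $Y_1=0$. Thus the second projection is injective. Comparing dimensions, both
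projections are bijective, and $\fh$ is the graph of an automorphism of
$\fsl(\QQ_\ell)$. Such an automorphism is conjugation by some
$u\in\GL_2(\QQ_\ell)$. As traces agree, $Y'=uYu^{-1}$ on all of $\fg$. So $u$
defines an isomorphism $V_\ell(x)\to V_\ell(x')$ which commutes with an open
subgroup of $\Gamma_k$, and the result follows from (\ref{Tate}).
\end{proof}

Enlarge $k$ so that there is an isogeny $\varphi:A\to A'$ over $k$.

\begin{proposition}\label{Homothetic}
For every good prime $\ell$, the lattices $\varphi T_\ell(x)$ and $T_\ell(x')$
are homothetic.
\end{proposition}

\begin{proof}
Identify $V_\ell(x)$ with $V_\ell(x')$ by $\varphi$. There is a basis $e_1,e_2$
of $T_\ell(x)$ and an integer $e\geq0$ such that $T_\ell(x')$ is homothetic to
$\ZZ_\ell e_1+\ell^e\ZZ_\ell e_2$. Consider the set $U$ of matrices $g=(g_{ij})$
such that $g_{21}\neq0$ and
\[
Y=(g-g_{22})/g_{21}\in M_2(\ZZ_\ell).
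\]
It is open, and it contains
$\big(\begin{smallmatrix}1&0\\\ell^s&1\end{smallmatrix}\big)$ for all $s\geq0$.
By Lemmas~\ref{Open} and \ref{Dense}, some Frobenius element at a place
$v\in\Sigma$, $v\nmid\ell$, acts by a matrix $g\in U$.

Since $g$ is not scalar, $\End(x_v)\otimes\QQ_\ell$ and
$\End(x'_v)\otimes\QQ_\ell$ both equal $\QQ_\ell+\QQ_\ell Y$. The bottom row of
$\alpha+\beta Y$ is $(\beta,\alpha)$. So (\ref{Saturated}) gives
\[
\End(x_v)\otimes\ZZ_\ell=\ZZ_\ell+\ZZ_\ell Y,\qquad
\End(x'_v)\otimes\ZZ_\ell=\ZZ_\ell+\ell^e\ZZ_\ell Y.
\]
These orders have the same non-zero discriminant, because $v\in\Sigma$. Hence
$e=0$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{Main}}

If $\End(x)=\ZZ$, then (ii) follows from Proposition~\ref{Homothetic} and
Lemma~\ref{Isogeny}. By Proposition~\ref{Facts}(2), this covers every case with
$p>0$.

So let $k$ be a number field, and let $\End(x)$ be an order in an imaginary
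quadratic field $K$. We may assume that $k$ is Galois over $\QQ$ and contains
$K$. Choose $\sigma_0\in\Gal(k/\QQ)$ which is non-trivial on $K$. The point
$\sigma_0x$ has the same endomorphism ring as $x$. By
Proposition~\ref{Facts}(1), we may multiply $\sigma_0$ by an element of
$\Gal(k/K)$ to obtain $\sigma\in\Gal(k/\QQ)$ with
\[
\sigma|_K\neq1,\qquad\sigma x\in Wx.
\]
By the \v{C}ebotarev theorem, infinitely many places $v$ of $k$ are unramified
over $\QQ$ with Frobenius element $\sigma$. Let $v$ be such a place, with residue
characteristic $q$. Then $q$ is inert in $K$, and $K$ embeds in
$\End(x_v)\otimes\QQ$, so $x_v$ is supersingular. Moreover,
\[
x_v^{(q)}=(\sigma x)_v\in Wx_v.
\]
For all but finitely many of these places, condition (i) and Theorem~\ref{Local}
now give $x'_v\in Wx_v$. As $W$ is finite, there is one $w\in W$ for which $x'$
and $wx$ have the same reduction at infinitely many places. Therefore
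$x'=wx$.\qed

\section{Application to supersingular $j$-invariants}\label{Application}

We now take $\delta=1$. Let $j\in\Fbar$ be supersingular, let $\OO=\End(j)$, and
keep the notation $\Lambda$, $y_i$, $D_i$ from above.

Chevyrev and Galbraith \cite{CG} compute the pair $\{j,j^p\}$ from $\OO$ by
taking greatest common divisors of class polynomials modulo $p$. They say that
$\Lambda'$ {\em optimally dominates} $\Lambda$ if, for every $D$, it has at least
as many primitive vectors of norm $D$. To control their algorithm, they
conjectured that optimal domination forces $\OO'\cong\OO$, and that it is enough
to assume it for $D$ up to a bound of size $O(p)$. They obtained results of this
kind when $D_1D_2<16p/3$. Fung and Kane \cite{FK} proved the conjecture in the
form where all $D$ are used. Goren and Love \cite[Thm.~1.4]{GL} proved that
$\OO'\cong\OO$ when $\Lambda'$ has the same three successive minima as $\Lambda$.
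Class polynomials do not test that condition, since a common root of the
$H_{-D_i}$ could a priori have other, smaller endomorphisms.

Let $b(p)$ be the least $b\geq0$ such that, for all supersingular
$j,j'\in\Fbar$,
\[
\DD(j)\cap[1,b]\subset\DD(j')\;\Longrightarrow\;j'\in\{j,j^p\}.
\]
The hypothesis ignores multiplicities, so it is weaker than optimal domination up
to $b$. The conjectured linear bound is therefore contained in the following
result.

\begin{theorem}\label{Sharp}
\begin{enumerate}
\item For every prime $p$ and every supersingular $j\in\Fbar$, the common roots
of $H_{-D_1}$, $H_{-D_2}$ and $H_{-D_3}$ in $\Fbar$ are $j$ and $j^p$. In
particular, $b(p)\leq2p$.
\item For all sufficiently large $p$, we have $b(p)\leq\frac8{23}p+12$.
\item For all sufficiently large $p$ which are inert in $\QQ(\sqrt{-23})$, we
have $b(p)\geq\frac8{23}p$.
\end{enumerate}
Consequently, $\limsup_{p\to\infty}b(p)/p=8/23$.
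\end{theorem}

We first recall how $\Lambda$ detects whether $j$ lies in $\FF_p$; compare
\cite{Kaneko} and \cite{CG}.

\begin{lemma}\label{Rational}
Let $p\geq5$, and let $\xi\in\Lambda$ be primitive with $Q(\xi)<p$. Then
$j\in\FF_p$ if and only if $t(\xi,y)=1$ for some $y\in\Lambda$.
\end{lemma}

\begin{proof}
An isogeny of degree $p$ from a supersingular curve is Frobenius followed by an
isomorphism. So $j\in\FF_p$ if and only if $\OO$ has an element of norm $p$. If
$t(\xi,y)=1$, then Lemma~\ref{Pair} provides one.

Conversely, let $\pi\in\OO$ have norm $p$. It lies in the two-sided prime above
$p$, so $\trd(\pi a)\in p\ZZ$ for all $a\in\OO$. As $|\trd\pi|\leq2\sqrt p<p$, we
get $\trd\pi=0$. It follows that $\ip\pi y=-\trd(\pi a)\in p\ZZ$ whenever $a$
lifts $y\in\Lambda$. Thus $\pi/p$ lies in the dual lattice of $\Lambda$, and the
rank two lattice $\Lambda\cap\pi^\perp$ has determinant at most
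$Q(\pi/p)\det\Lambda=4p$. It contains $\xi$, because
$|\ip\pi\xi|\leq\sqrt{pQ(\xi)}<p$. Completing $\xi$ to a basis $\xi,y$ of this
lattice, we obtain $t(\xi,y)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}]
(1) By (\ref{Deuring}), both $j$ and $j^p$ are common roots, and any common root
$j'$ satisfies $D_1,D_2,D_3\in\DD(j')$. Such a $j'$ is supersingular, since $p$
does not split in $\QQ(\sqrt{-D_1})$. If $p=2$, there is only one supersingular
invariant. If $D_1\leq4$, then $H_{-D_1}$ is linear. In all other cases
Proposition~\ref{Three} and Corollary~\ref{Type} give $j'\in\{j,j^p\}$. Finally,
$D_3\leq2p$ by (\ref{D3}).

\medskip
(2) Let $p$ be large, put $b=\frac8{23}p+12$, and suppose that
$\DD(j)\cap[1,b]\subset\DD(j')$. By (\ref{Reduced}) we have
$D_1\leq2p^{2/3}\leq b$, so $H_{-D_1}(j')=0$. We may therefore assume that the
class number $h(-D_1)$ exceeds $1$, and in particular that $D_1\geq15$. Put
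$t=t(y_1,y_2)$.

Suppose first that $t\geq4$. The squared distance from $y_3$ to the plane of
$y_1,y_2$ is $4p^2/4pt=p/t$. Every point of that plane is within squared distance
$(D_1+D_2)/4$ of $\ZZ y_1+\ZZ y_2$. Since the basis is reduced, it follows that
$D_3\leq p/t+(D_1+D_2)/4$. Using $D_2\leq D_3$, we get
\[
D_3\leq\frac{p+D_1}3\leq\frac{p+2p^{2/3}}3\leq b,
\]
because $\frac13<\frac8{23}$. So (1) applies.

Suppose next that $t\leq3$ and $D_2\leq b$. Then $y_1$ and $y_2$ have partners in
the Gross lattice of $\End(j')$. These have the same Gram matrix as $y_1,y_2$, by
Proposition~\ref{Three}(1). So Lemma~\ref{Binary} and Corollary~\ref{Type} give
$j'\in\{j,j^p\}$.

Suppose finally that $t\leq3$ and $D_2>b$. From
$D_1D_2=4pt+\ip{y_1}{y_2}^2$ and (\ref{Reduced}) we obtain
\[
D_1D_2\leq\frac{16pt}3\leq16p,\qquad D_2\leq\frac{4pt}{D_1}+\frac{D_1}4.
\]
The first inequality gives $D_1<46$, and the second then gives $D_1<23t/2$.
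Moreover, $t$ is the least positive value of the form $t(y_1,\cdot)$. Indeed, a
smaller value would be taken at a vector $y\notin\ZZ y_1$ with
$|\ip{y_1}y|\leq D_1/2$, and then
\[
D_1Q(y)\leq4p(t-1)+D_1^2/4<4pt\leq D_1D_2,
\]
contrary to the definition of $D_2$. By Lemma~\ref{Form}, there is thus a reduced
primitive form of discriminant $-D_1$ with leading coefficient $t\leq3$, where
$15\leq D_1<23t/2$. The only such forms are
\[
2u^2+uw+2w^2,\qquad2u^2+2uw+3w^2,\qquad3u^2+2uw+3w^2,
\]
with $D_1=15$, $20$ and $32$. In each case $h(-D_1)=2$, and $j\notin\FF_p$ by
Lemma~\ref{Rational}. So $j$ and $j^p$ are all the roots of $H_{-D_1}$, and $j'$
is one of them.

\medskip
(3) The cubic $H_{-23}$ has Galois group $S_3$, and its splitting field contains
$\QQ(\sqrt{-23})$. If $p$ is large and inert in this quadratic field, then the
Frobenius element at $p$ is a transposition. So $H_{-23}$ has three distinct roots
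$j,j^p,j'$ in $\Fbar$, with $j\notin\FF_p$ and $j'\in\FF_p$. All three are
supersingular.

The Gross lattice $\Lambda$ of $\End(j)$ has a primitive vector $\xi$ of norm
$23$. By Lemma~\ref{Rational}, every $y\in\Lambda$ outside $\ZZ\xi$ has
$t(\xi,y)\geq2$, and hence $Q(y)\geq8p/23$. So $\pm\xi$ are the only primitive
vectors of norm less than $8p/23$. Since $23\in\DD(j')$ and
$j'\notin\{j,j^p\}$, we conclude that $b(p)\geq8p/23$.
\end{proof}

In the example used for (3), the Gross lattice of $\End(j')$ optimally dominates
$\Lambda$ at every $D<8p/23$. So the constant $8/23$ is also the best possible
when multiplicities are counted, as they are in \cite{CG}.

\begin{thebibliography}{99}

\bibitem{Breuer} F.~Breuer, ``CM points on products of Drinfeld modular curves'',
{\em Trans. Amer. Math. Soc.} {\bf 359} (2007), 1351-1374.

\bibitem{Buzzard} K.~Buzzard, ``Integral models of certain Shimura curves'',
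{\em Duke Math. J.} {\bf 87} (1997), 591-612.

\bibitem{CD} F.~Campagna and G.A.~Dill, ``Around the support problem for Hilbert
class polynomials'', arXiv:2204.13461.

\bibitem{Cassels} J.W.S.~Cassels, ``An Introduction to the Geometry of Numbers'',
Springer-Verlag, 1959.

\bibitem{CG} I.~Chevyrev and S.D.~Galbraith, ``Constructing supersingular
elliptic curves with a given endomorphism ring'', {\em LMS J. Comput. Math.}
{\bf 17A} (2014), 71-91.

\bibitem{CRS} C.~Corrales-Rodrig\'a\~nez and R.~Schoof, ``The support problem and
its elliptic analogue'', {\em J. Number Theory} {\bf 64} (1997), 276-290.

\bibitem{Cox} D.A.~Cox, ``Primes of the Form $x^2+ny^2$'', 2nd ed., Wiley, 2013.

\bibitem{Edixhoven} S.J.~Edixhoven, ``Special points on the product of two
modular curves'', {\em Compositio Math.} {\bf 114} (1998), 315-328.

\bibitem{Faltings} G.~Faltings, ``Endlichkeitss\"atze f\"ur abelsche
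Variet\"aten \"uber Zahlk\"orpern'', {\em Invent. Math.} {\bf 73} (1983),
349-366.

\bibitem{FK} K.C.~Fung and B.~Kane, ``On sign changes of cusp forms and the
halting of an algorithm to construct a supersingular elliptic curve with a given
endomorphism ring'', arXiv:1511.02082.

\bibitem{GR} J.~Gonz\'alez and V.~Rotger, ``Non-elliptic Shimura curves of genus
one'', {\em J. Math. Soc. Japan} {\bf 58} (2006), 927-948.

\bibitem{GL} E.Z.~Goren and J.~Love, ``On elements of prescribed norm in maximal
orders of a quaternion algebra'', arXiv:2307.16828.

\bibitem{Gross} B.H.~Gross, ``Heights and the special values of $L$-series'', in:
Number Theory (Montreal, 1985), {\em CMS Conf. Proc.} {\bf 7} (1987), 115-187.

\bibitem{Kaneko} M.~Kaneko, ``Supersingular $j$-invariants as singular moduli mod
$p$'', {\em Osaka J. Math.} {\bf 26} (1989), 849-855.

\bibitem{KL} C.~Khare and M.~Larsen, ``Abelian varieties with isogenous
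reductions'', {\em C. R. Math. Acad. Sci. Paris} {\bf 358} (2020), 1085-1089.

\bibitem{KRY} S.~Kudla, M.~Rapoport and T.~Yang, ``Modular Forms and Special
Cycles on Shimura Curves'', {\em Annals of Mathematics Studies} {\bf 161},
Princeton University Press, 2006.

\bibitem{Lang} S.~Lang, ``Elliptic Functions'', 2nd ed., Springer-Verlag, 1987.

\bibitem{Milne} J.S.~Milne, ``Points on Shimura varieties mod $p$'',
{\em Proc. Sympos. Pure Math.} {\bf 33}, Part 2 (1979), 165-184.

\bibitem{MB} L.~Moret-Bailly, ``Pinceaux de vari\'et\'es ab\'eliennes'',
{\em Ast\'erisque} {\bf 129} (1985).

\bibitem{Serre} J.-P.~Serre, ``Propri\'et\'es galoisiennes des points d'ordre
fini des courbes elliptiques'', {\em Invent. Math.} {\bf 15} (1972), 259-331.

\bibitem{Shimura} G.~Shimura, ``Construction of class fields and zeta functions
of algebraic curves'', {\em Ann. of Math.} {\bf 85} (1967), 58-159.

\bibitem{Zarhin} Yu.G.~Zarhin, ``Endomorphism rings of reductions of elliptic
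curves and abelian varieties'', {\em St. Petersburg Math. J.} {\bf 29} (2018),
81-106.

\end{thebibliography}

\end{document}
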